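\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{url,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\scrA}{\mathscr A}
\newcommand{\scrB}{\mathscr B}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

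\begin{document}

\title{A short construction of agreeable groups for elliptic curves over $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Galois action on the torsion of a non-CM elliptic curve over $\QQ$ has open image in $\GL_2(\Zhat)$. Zywina's description of these images rests on a finite set of ``agreeable'' subgroups of $\GL_2(\Zhat)$ and on their modular curves. We give a short proof of his theorem that this set can be computed. The main observation is that an agreeable group stays agreeable when it is multiplied by a suitable principal congruence subgroup. This places all the required groups in one explicit finite quotient of $\GL_2(\Zhat)$, with no analysis of maximal agreeable subgroups and no classification of $\ell$-adic images. Our algorithms are chosen for the brevity of their proofs and not for speed.
\end{abstract}

\maketitle

\section{Introduction}

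\subsection{Serre's open image theorem}

Let $E/\QQ$ be an elliptic curve without complex multiplication and let $j_E$ be its $j$-invariant. Once bases are chosen, the action of the absolute Galois group $\Gal_\QQ$ on the groups $E[n]$ gives representations $\rho_{E,n}\colon \Gal_\QQ\to\GL_2(\ZZ/n\ZZ)$ and their inverse limit
\[
\rho_E\colon \Gal_\QQ\to\GL_2(\Zhat).
\]
Serre \cite{Ser72} showed that $\rho_E$ has open image. In \cite{Zyw22}, Zywina reduced the determination of this image to finitely many modular curves, up to Serre's uniformity question. The purpose of this paper is to give a simpler proof of the theorem that supplies these curves. To match his conventions, we work with the group $G_E$ of transposes of elements of $\rho_E(\Gal_\QQ)$, which is the image of the dual representation.

\subsection{Modular curves} \label{SS:curves}

An open subgroup $G$ of $\GL_2(\Zhat)$ with $\det(G)=\Zhat^\times$ and $-I\in G$ determines a smooth projective geometrically irreducible curve $X_G$ over $\QQ$ and a finite morphism $\pi_G\colon X_G\to\PP^1_\QQ$ to the $j$-line; the definition is recalled in \S\ref{SS:definition}. Conjugate groups give isomorphic pairs $(X_G,\pi_G)$, and an inclusion $G\subseteq G'$ gives a finite morphism $X_G\to X_{G'}$ over the $j$-line. The Riemann surface $X_G(\CC)$ is the compactified quotient of the upper half-plane by the congruence subgroup $\Gamma_G:=G\cap\SL_2(\ZZ)$. A rational point of $X_G$ is \defi{non-CM} if its image under $\pi_G$ is neither $\infty$ nor one of the thirteen rational CM $j$-invariants.

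\subsection{Agreeable groups}

Following \cite{Zyw22}, call an open subgroup $G$ of $\GL_2(\Zhat)$ \defi{agreeable} if $\det(G)=\Zhat^\times$, if $\Zhat^\times I\subseteq G$, and if the same odd primes divide the level of $G$ and the level of $G\cap\SL_2(\Zhat)$. Put
\[
\calL:=\{2,3,5,7,11,13,17,37\}
\]
and call a positive integer \defi{$\calL$-smooth} if all of its prime divisors belong to $\calL$. The following is Theorem~1.9 of \cite{Zyw22}.

\begin{thm}[Zywina] \label{T:main}
One can compute a finite set $\scrA$ of agreeable groups, no two of them conjugate in $\GL_2(\Zhat)$, with the following properties.
\begin{enumerate}
\item[(a)] Every group in $\scrA$ has $\calL$-smooth level.
\item[(b)] Suppose that $G$ is agreeable, that its level is $\calL$-smooth, and that $X_G(\QQ)$ contains a non-CM point. When $X_G(\QQ)$ is infinite, a conjugate of $G$ belongs to $\scrA$. When $X_G(\QQ)$ is finite, a conjugate of $G$ is contained in a group $\calG\in\scrA$ for which $X_\calG(\QQ)$ is finite.
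\item[(c)] Whenever $\calG\in\scrA$ and $X_\calG(\QQ)$ is finite, every agreeable group $G\supsetneq\calG$ has $X_G(\QQ)$ infinite.
\item[(d)] Each curve $X_\calG$ of genus $0$ or $1$, with $\calG\in\scrA$, has a non-CM rational point.
\item[(e)] For each curve $X_\calG$ as in \textup{(d)}, one can compute a model together with the morphism $\pi_\calG$ on that model.
\item[(f)] Given $\calG\in\scrA$ and $j_0\in\QQ-\{0,1728\}$, one can decide whether $j_0\in\pi_\calG(X_\calG(\QQ))$.
\end{enumerate}
\end{thm}

Our proof also shows that every group in $\scrA$ has level dividing
\[
M:=2^9\cdot3^4\cdot5^3\cdot7^3\cdot11^2\cdot13^2\cdot17^2\cdot37^2.
\]
Here is the idea. Given an agreeable group $G$ of $\calL$-smooth level, let $G'\supseteq G$ be the inverse image in $\GL_2(\Zhat)$ of the reduction of $G$ modulo $M$. A lemma on pro-$\ell$ groups shows that $G'$ is again agreeable. The same lemma shows that $G'=G$ unless $X_{G'}$ has genus at least $2$. In either case $G$ may be replaced by $G'$ in (b), so $\scrA$ can be read off from the subgroups of $\GL_2(\ZZ/M\ZZ)$.

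\begin{remark}
By ``compute'' we mean that we give an algorithm and prove that it halts with the right answer. We have not run the algorithms, and as written they would be far too slow. The implementation in \cite{Zyw22}, its running times, and the counts of groups and $j$-invariants reported there are further contributions of that paper, which we do not reproduce.
\end{remark}

\subsection{Finding the image of Galois}

For completeness, we also prove the two conclusions about $G_E$ that motivate Theorem~\ref{T:main}. Let $\calJ$ be the finite set $\bigcup_\calG\pi_\calG(X_\calG(\QQ))$, where $\calG$ runs over the groups in $\scrA$ with $X_\calG(\QQ)$ finite.

\begin{thm}[Brau, Zywina] \label{T:image}
Let $E/\QQ$ be a non-CM elliptic curve.
\begin{enumerate}
\item[(i)] The group $G_E$ can be computed, up to conjugacy, from a Weierstrass equation of $E$.
\item[(ii)] Suppose that $j_E\notin\calJ$ and that $\rho_{E,\ell}$ is surjective for all primes $\ell\notin\calL$. Among the groups $\calG\in\scrA$ with $j_E\in\pi_\calG(X_\calG(\QQ))$, choose one of largest index in $\GL_2(\Zhat)$. Then $G_E\cap\SL_2(\Zhat)$ is conjugate to $[\calG,\calG]$, and $[\GL_2(\Zhat):G_E]=[\SL_2(\Zhat):[\calG,\calG]]$.
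\end{enumerate}
\end{thm}

Part (i) first appeared in Brau's thesis \cite{Brau}. A practical algorithm for it, and part (ii), are due to Zywina \cite{Zyw22}.

\subsection{Some related results}

The original proof of Theorem~\ref{T:main} is in \cite[\S\S7--9]{Zyw22}. It starts from the classifications at prime power level of Sutherland and Zywina \cite{SZ} and of Rouse, Sutherland and Zureick-Brown \cite{RSZB}. It then descends through maximal agreeable subgroups, which are described by means of Goursat's lemma and commutator subgroups, with separate cases for the primes $2$ and $3$. The curves are computed from spaces of modular forms in \cite[\S\S4--5]{Zyw22}.

The closest work to ours is Zywina's later paper \cite{Zyw24}, which treats number fields. There the agreeable groups of genus at most $1$ are obtained from the tables of Cummins and Pauli \cite{CP}. It is also shown there that the maximal agreeable groups of higher genus, with level divisible by no prime $\ell>19$, form a finite and computable set. Karabiyik \cite{Kar} proves that there are finitely many agreeable groups of any given genus. Derickx, Hashimoto, Najman and Shnidman \cite{DHNS} refine the classification of images in \cite{Zyw22}.

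We take from \cite{Zyw24} the idea of starting with \cite{CP}. The use of scalars to bound the level in Lemma~\ref{L:level} is from \cite[Lemma~7.6]{Zyw22}. Lemma~\ref{L:lifting} is a Frattini argument of a kind that goes back to Serre \cite[IV, \S3.4]{Ser68}, and its corollary is a form of \cite[Lemma~7.2]{Zyw22}. The step that we believe to be new is Lemma~\ref{L:truncation}, which makes a description of maximal agreeable subgroups unnecessary.

Our models come from the classical method of resolvents. The coset argument in Proposition~\ref{P:points} is that of \cite[\S5.4.4]{Zyw22}; see also \cite{MR} for maps to elliptic curves of rank $0$. Jacobians of modular curves have been located in Cremona's tables before, for example in \cite{SZ}. We show in advance that the tables contain all the Jacobians we need, so no curve has to be examined individually.

\subsection{Overview}

The group theory is in \S\ref{S:group} and \S\ref{S:agreeable}, and the curves are treated in \S\ref{S:curves}. We prove Theorem~\ref{T:main} in \S\ref{S:construction} and Theorem~\ref{T:image} in \S\ref{S:image}.

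No result of \cite{Zyw22} or \cite{Zyw24} is assumed. Apart from standard theory and algorithms for curves, the proof of Theorem~\ref{T:main} quotes Faltings' theorem and the three results stated as Theorems~\ref{T:CP}, \ref{T:conductor} and \ref{T:Cremona}. The first and third of these are published machine computations. None of them concerns agreeable groups.

\subsection{Notation}

The letters $\ell$ and $p$ denote primes, and commutator subgroups are understood to be closed. We regard $\GL_2(\ZZ_\ell)$ as a \emph{subgroup} of $\GL_2(\Zhat)=\prod_p\GL_2(\ZZ_p)$, with all other components equal to $I$.

Let $K(n)$ be the kernel of $\GL_2(\Zhat)\to\GL_2(\ZZ/n\ZZ)$. Thus $K(n)=\prod_\ell K_\ell(n)$, where $K_\ell(n)$ is the pro-$\ell$ group $I+nM_2(\ZZ_\ell)$ if $\ell\mid n$ and is $\GL_2(\ZZ_\ell)$ otherwise. The \defi{level} of an open subgroup $G$ of $\GL_2(\Zhat)$ is the least $n$ with $K(n)\subseteq G$; it divides every other such $n$. Levels in $\SL_2(\Zhat)$ and $\SL_2(\ZZ)$ are defined in the same way. Finally, set
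\[
n^+:=n\prod_{\ell\mid n}\ell.
\]

\section{Some basic group theory} \label{S:group}

Throughout this section, $n$ is a positive multiple of $4$ and $G$ is an open subgroup of $\GL_2(\Zhat)$ whose level divides a power of $n$.

\begin{lemma} \label{L:lifting}
Let $\ell$ divide $n$ and let $P$ be a pro-$\ell$ subgroup of $\GL_2(\ZZ_\ell)$ containing $K_\ell(n)$. If $P\subseteq G\cdot K(n^+)$, then $P\subseteq G$.
\end{lemma}
\begin{proof}
Take $x\in P$ and choose $k\in K(n^+)$ with $xk\in G$. Since $G$ contains $\prod_{p\nmid n}\GL_2(\ZZ_p)$, we may assume that $k_p=I$ for $p\nmid n$. Then $xk$ lies in $P\times\prod_{p\mid n,\,p\neq\ell}K_p(n)$, a product of pro-$p$ groups for distinct primes $p$. By the Chinese remainder theorem, its $\ell$-component $xk_\ell$ is a limit of powers of $xk$, and so lies in $G\cap P$. This proves that
\begin{equation} \label{E:Frattini}
P=(G\cap P)\cdot K_\ell(n^+).
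\end{equation}
Every $y\in K_\ell(n^+)=I+\ell nM_2(\ZZ_\ell)$ is the $\ell$-th power of $\exp(\ell^{-1}\log y)\in K_\ell(n)\subseteq P$; for $\ell=2$ this uses $4\mid n$. A maximal open subgroup of the pro-$\ell$ group $P$ is normal of index $\ell$, so it contains all $\ell$-th powers and hence contains $K_\ell(n^+)$. By (\ref{E:Frattini}), it cannot also contain $G\cap P$. Therefore $G\cap P=P$.
\end{proof}

\begin{cor} \label{C:stable}
If the level of $G\cdot K(n^+)$ divides $n$, then $G\cdot K(n^+)=G$.
\end{cor}
\begin{proof}
Taking $P=K_\ell(n)$ for each $\ell\mid n$ gives $K(n)\subseteq G$.
\end{proof}

\section{Agreeable groups} \label{S:agreeable}

\subsection{Truncation}

Let $G$ be an open subgroup of $\GL_2(\Zhat)$. Since $K(n)=\prod_\ell K_\ell(n)$, the level of $G$ is prime to $\ell$ exactly when $\GL_2(\ZZ_\ell)\subseteq G$. Likewise, the level of $G\cap\SL_2(\Zhat)$ is prime to $\ell$ exactly when $\SL_2(\ZZ_\ell)\subseteq G$. So if $G$ has full determinant and contains the scalars, it is agreeable if and only if
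\begin{equation} \label{E:agreeable}
\SL_2(\ZZ_\ell)\subseteq G\ \Longrightarrow\ \GL_2(\ZZ_\ell)\subseteq G\qquad\text{for all odd }\ell.
\end{equation}

\begin{lemma} \label{L:truncation}
Let $n$ be a positive multiple of $4$ and let $G$ be an agreeable group whose level divides a power of $n$. Then $G':=G\cdot K(n^+)$ is agreeable.
\end{lemma}
\begin{proof}
We need only check (\ref{E:agreeable}) for $G'$, and this is clear for $\ell\nmid n$. Suppose that $\ell\mid n$ is odd and $\SL_2(\ZZ_\ell)\subseteq G'$. Let $P$ be the group of matrices in $\GL_2(\ZZ_\ell)$ that are congruent to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $\ell$. It is pro-$\ell$ and contains $K_\ell(n)$. Its determinants lie in $1+\ell\ZZ_\ell$ and hence are squares, so $P\subseteq\ZZ_\ell^\times\cdot\SL_2(\ZZ_\ell)\subseteq G'$. Lemma~\ref{L:lifting} gives $P\subseteq G$, and the same argument applies to the transpose of $P$.

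Thus $G$ contains the elementary matrices $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$ with $a\in\ZZ_\ell$, and these generate $\SL_2(\ZZ_\ell)$. Since $G$ is agreeable, we conclude that $\GL_2(\ZZ_\ell)\subseteq G\subseteq G'$.
\end{proof}

\subsection{Groups of low genus}

\begin{lemma} \label{L:level}
If $G$ is agreeable and $\Gamma_G$ has level $n$, then the level of $G$ divides $8n$.
\end{lemma}
\begin{proof}
Since $\SL_2(\ZZ)$ is dense in $\SL_2(\Zhat)$, the group $G$ contains $K(n)\cap\SL_2(\Zhat)$. We must show that $K_\ell(8n)\subseteq G$ for all $\ell$. For $\ell\nmid 2n$, this follows from (\ref{E:agreeable}). For $\ell\mid 2n$, take $A\in K_\ell(8n)$. Its determinant lies in $1+8n\ZZ_\ell$, so it equals $u^2$ for some $u\in1+4n\ZZ_\ell$. Then $A$ is the product of the scalar $u$ and the matrix $u^{-1}A\in K(n)\cap\SL_2(\Zhat)$, both of which lie in $G$.
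\end{proof}

We need only the following consequence of the tables in \cite{CP}.

\begin{thm}[Cummins--Pauli] \label{T:CP}
Let $\Gamma\subseteq\SL_2(\ZZ)$ be a congruence subgroup of genus at most $1$ that contains $-I$. The level of $\Gamma$ is at most $52$ and is not $45$, $47$ or $51$.
\end{thm}

Let $N$ be $8$ times the least common multiple of the $\calL$-smooth integers up to $52$, that is,
\[
N=2^8\cdot3^3\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot37.
\]
The integer $M$ of the introduction is $N^+$.

\begin{prop} \label{P:key}
Let $G$ be an agreeable group of $\calL$-smooth level. Then $G':=G\cdot K(M)$ is agreeable, and either $G'=G$ or $X_{G'}$ has genus at least $2$.
\end{prop}
\begin{proof}
The group $G'$ is agreeable by Lemma~\ref{L:truncation}. Suppose that $X_{G'}$ has genus at most $1$. The level of $\Gamma_{G'}$ divides $M$ and is at most $52$, so the level of $G'$ divides $N$ by Lemma~\ref{L:level}. Corollary~\ref{C:stable} now gives $G'=G$.
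\end{proof}

\section{Computing modular curves} \label{S:curves}

\subsection{The curve $X_G$} \label{SS:definition}

Let $G$ be as in \S\ref{SS:curves}. Choose a multiple $n\geq3$ of its level and let $\overline G$ be the image of $G$ in $\GL_2(\ZZ/n\ZZ)$. We recall some facts from \cite[\S\S6.1--6.2]{Shi}. For each nonzero row vector $\alpha=(a,b)\in(\ZZ/n\ZZ)^2$, the Fricke function
\[
f_\alpha(\tau):=\frac{g_2(\tau)g_3(\tau)}{g_2(\tau)^3-27g_3(\tau)^2}\;\wp\Big(\frac{a\tau+b}{n};\,\ZZ\tau+\ZZ\Big)
\]
is holomorphic on the upper half-plane and has an explicit expansion in $\QQ(\zeta_n)(\!(q^{1/n})\!)$, where $q=e^{2\pi i\tau}$. The field $\calF_n$ generated over $\QQ(j)$ by the $f_\alpha$ is Galois over $\QQ(j)$. Its Galois group is $\GL_2(\ZZ/n\ZZ)/\{\pm I\}$, acting on the right by $f_\alpha*A=f_{\alpha A}$. By definition, $X_G$ has function field $\calF_n^{\overline G}$ and $\pi_G$ is given by the function $j$.

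\subsection{Models}

Given a function field over $\QQ$ by an equation in two variables, standard algorithms find its genus, a canonical divisor, the divisor of any function, and a basis of any Riemann--Roch space; see \cite{Hess}. In particular, they find the rational points in a fiber of a nonconstant morphism, since these are the places of degree $1$ in that fiber.

\begin{lemma} \label{L:model}
One can compute a smooth projective model of $X_G$ together with $\pi_G$. For any $j_0\in\QQ$, one can decide whether $j_0\in\pi_G(X_G(\QQ))$.
\end{lemma}
\begin{proof}
Let $A_1,\ldots,A_e$ represent $\overline G\backslash\GL_2(\ZZ/n\ZZ)$ and let $R$ be the $\QQ$-algebra generated by $j$ and the $f_\alpha$. For $r\in R$, the function $\theta:=\sum_{A\in\overline G}r*A$ lies in $\QQ(X_G)$. It generates this field over $\QQ(j)$ exactly when the $\theta*A_i$ are distinct. This happens for some $r$: take a primitive element of $\QQ(X_G)/\QQ(j)$ and multiply it by a nonzero polynomial in $j$ so that it lies in $R$. We find a suitable $r$ by running through all pairs $(r,b)$, with $b\geq1$, until the $q$-expansions of the $\theta*A_i$ are distinct modulo $q^b$.

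The minimal polynomial of $\theta$ is then $\prod_i(T-\theta*A_i)$. Its coefficients lie in $\QQ(j)$ and are holomorphic on the upper half-plane, so they lie in $\QQ[j]$. Since $j=q^{-1}+744+\cdots$, they can be read off from the terms of nonpositive degree in their $q$-expansions. We thus have an equation for $\QQ(X_G)$ in $j$ and $\theta$, and this lets us find the rational points above $j_0$.

Let $g$ be the genus and let $D$ be the divisor of poles of $j$. A basis of the Riemann--Roch space of $(2g+1)D$ that includes $1$ and $j$ embeds $X_G$ in projective space. Elimination gives equations for the image, and $\pi_G$ is the ratio of two coordinates.
\end{proof}

\subsection{Curves of genus $0$ and $1$}

We quote two results for genus $1$.

\begin{thm} \label{T:conductor}
If $G$ has level $m$ and $X_G$ has genus $1$, then the conductor of the Jacobian of $X_G$ divides $m^2$.
\end{thm}

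Indeed, the Jacobian is isogenous over $\QQ$ to a factor of $J_1(m^2)$ by \cite[Appendix~A]{RSZB} (Theorem~A.1.7 in the arXiv version). It is therefore attached to a newform of level dividing $m^2$, and that level is its conductor by \cite{Car}. The curve $X_G$ is associated in \cite{RSZB} with the transpose of $G$, which has the same level.

\begin{thm}[Cremona] \label{T:Cremona}
The tables \cite{Cre} list every elliptic curve over $\QQ$ of conductor less than $500000$, together with generators of its Mordell--Weil group.
\end{thm}

\begin{prop} \label{P:points}
Let $G$ be agreeable and suppose that $X_G$ has genus at most $1$. One can decide whether $X_G(\QQ)$ is infinite, and list its points when it is finite. In particular, one can decide whether it contains a non-CM point.
\end{prop}
\begin{proof}
In genus $0$, the anticanonical model is a conic. Its set of rational points is empty or infinite, and the Hasse--Minkowski theorem decides which.

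Suppose that the genus is $1$. Let $J$ be the Jacobian of $X_G$ and let $n$ be the level of $\Gamma_G$. The conductor of $J$ divides $(8n)^2$ by Lemma~\ref{L:level} and Theorem~\ref{T:conductor}. By Theorem~\ref{T:CP}, the odd part of $n$ is at most $43$ or equals $49$. The conductor of any elliptic curve over $\QQ$ has exponent at most $8$ at $2$ and at most $2$ at $7$ \cite[IV, \S10]{Sil}. So the conductor of $J$ is at most
\[
2^8\cdot43^2=473344,
\]
and $J$ occurs in Cremona's tables.

If $D$ is a rational divisor on $X_G$ of degree $e>0$, then $P\mapsto[eP-D]$ is a nonconstant morphism $X_G\to J$ over $\QQ$. We may therefore search through the pairs of nonconstant elements of $\QQ(X_G)$ until one satisfies a Weierstrass equation from the tables. This produces a morphism $\varphi\colon X_G\to A$ over $\QQ$, of some degree $d\geq1$, where $A$ is an elliptic curve and generators of $A(\QQ)$ are known. If $A(\QQ)$ is finite, we list $X_G(\QQ)$ by examining the fibers of $\varphi$ above $A(\QQ)$.

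Now suppose that $A(\QQ)$ is infinite. For $P\in X_G(\QQ)$ and $Q\in A(\QQ)$, the divisor $(P)+\varphi^*((Q)-(0))$ has degree $1$. By Riemann--Roch, it is linearly equivalent to a rational point $P'$. Applying $\varphi_*$ gives $\varphi(P')=\varphi(P)+dQ$. So $\varphi(X_G(\QQ))$ is a union of cosets of $dA(\QQ)$. Hence $X_G(\QQ)$ is empty or infinite, and we decide which by examining the fibers above a set of representatives of the finite group $A(\QQ)/dA(\QQ)$.

The last assertion follows because all but finitely many rational points of $X_G$ are non-CM.
\end{proof}

\section{Constructing agreeable groups} \label{S:construction}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\scrB$ be the set of agreeable groups of level dividing $M$. It is finite, and we can list it by running through the subgroups of $\GL_2(\ZZ/M\ZZ)$. An agreeable group that contains a member of $\scrB$ is itself in $\scrB$. Let $\scrA$ be a set of representatives for the conjugacy classes of groups $\calG\in\scrB$ that satisfy both of the following:
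\begin{enumerate}
\item[(1)] $X_H(\QQ)$ is infinite for every agreeable group $H\supsetneq\calG$,
\item[(2)] $X_\calG$ has genus at least $2$ or has a non-CM rational point.
\end{enumerate}
A curve of genus at least $2$ has finitely many rational points \cite{Fal}. So (1) and (2) can be tested by Lemma~\ref{L:model} and Proposition~\ref{P:points}, and we can compute $\scrA$. Properties (a), (c) and (d) hold by construction, and Lemma~\ref{L:model} gives (e) and (f).

Take $G$ as in (b) and set $G':=G\cdot K(M)$. By Proposition~\ref{P:key}, we have $G'\in\scrB$, and either $G'=G$ or $X_{G'}(\QQ)$ is finite.

If $X_G(\QQ)$ is infinite, then so is $X_H(\QQ)$ for every $H\supseteq G$. Hence $G=G'$ lies in $\scrB$ and satisfies (1) and (2). So a conjugate of $G$ belongs to $\scrA$.

If $X_G(\QQ)$ is finite, then $X_{G'}(\QQ)$ is finite in either case. We can thus choose $\calG$ maximal among the groups in $\scrB$ that contain $G$ and whose curve has finitely many rational points. It satisfies (1) by maximality. It satisfies (2) because a non-CM point of $X_G(\QQ)$ maps to a non-CM point of $X_\calG(\QQ)$. So a conjugate of $\calG$ belongs to $\scrA$.
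\end{proof}

\begin{remark}
The same proof works for any finite set of primes $\calL$ containing $2$, with $N$ and $M=N^+$ defined by the same recipe. It gives (e) in every genus and (f) for every $j_0\in\QQ$.
\end{remark}

\section{Computing the image of $\rho_E$} \label{S:image}

This section proves Theorem~\ref{T:image} and is not needed for Theorem~\ref{T:main}. Fix a non-CM elliptic curve $E/\QQ$. Recall that $\det\circ\rho_E$ is the cyclotomic character, so $\det(G_E)=\Zhat^\times$.

\subsection{Finding the image}

The following lemma is well known; the argument for its first assertion is Serre's \cite[IV, \S3.4]{Ser68}.

\begin{lemma} \label{L:large primes}
If $\ell\geq7$ and $\rho_{E,\ell}$ is surjective, then $\SL_2(\ZZ_\ell)\subseteq G_E$. If moreover $E$ has good reduction at $\ell$, then $\GL_2(\ZZ_\ell)\subseteq G_E$.
\end{lemma}
\begin{proof}
The group $H:=G_E\cap\GL_2(\ZZ_\ell)$ is normal in $G_E$, and $G_E/H$ embeds in $\prod_{p\neq\ell}\GL_2(\ZZ_p)$. If $H$ were scalar modulo $\ell$, then $\PGL_2(\FF_\ell)$ would be a quotient of $G_E/H$. The simple group $\PSL_2(\FF_\ell)$ would then be a subquotient of $\GL_2(\FF_p)$ for some $p\neq\ell$. This is impossible, since by Dickson's classification a nonabelian simple subquotient of $\GL_2(\FF_p)$ is $\PSL_2(\FF_p)$ or $\mathfrak A_5$.

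So $H$ modulo $\ell$ is a noncentral normal subgroup of $\GL_2(\FF_\ell)$, and it contains the perfect group $\SL_2(\FF_\ell)$. Thus $[H,H]$ is a closed subgroup of $\SL_2(\ZZ_\ell)$ that surjects onto $\SL_2(\FF_\ell)$. For $\ell\geq5$, the only such subgroup is $\SL_2(\ZZ_\ell)$ \cite[IV, \S3.4, Lemma~3]{Ser68}.

If $E$ has good reduction at $\ell$, then an inertia group at $\ell$ acts trivially on the torsion of order prime to $\ell$. Its image therefore lies in $H$, and so $\det(H)=\ZZ_\ell^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:image}\textup{(i)}]
There is a bound $B\geq5$, given explicitly in terms of the conductor of $E$, such that $\rho_{E,\ell}$ is surjective for all $\ell>B$; see \cite{Kra} or \cite{Coj}. Let $n$ be $4$ times the product of the primes that are at most $B$ or are bad for $E$. The group $G_E$ is open by Serre's theorem, and its level divides a power of $n$ by Lemma~\ref{L:large primes}.

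Using division polynomials, compute the field $\QQ(E[n^+])$ and the action of its Galois group on $E[n^+]$. This gives $G_E\cdot K(n^+)$ up to conjugacy. If the level of this group divides $n$, then it equals $G_E$ by Corollary~\ref{C:stable} and we stop. Otherwise, replace $n$ by $n^+$ and repeat. The process halts, since $n$ eventually becomes a multiple of the level of $G_E$.
\end{proof}

\subsection{Agreeable closure}

The next statement is \cite[Proposition~8.1]{Zyw22}. The criterion (\ref{E:agreeable}) gives a proof with no special case at $3$.

\begin{lemma} \label{L:closure}
Every open subgroup $G$ of $\GL_2(\Zhat)$ with full determinant lies in a smallest agreeable group $\calG$, and $[\calG,\calG]=[G,G]$.
\end{lemma}
\begin{proof}
We first note that if $\ell$ is odd and $H\supseteq\SL_2(\ZZ_\ell)$ is an open group with full determinant, then $[H,H]\supseteq\SL_2(\ZZ_\ell)$. Indeed, some $h\in H$ has $\ell$-component $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$. For an elementary matrix $u\in\SL_2(\ZZ_\ell)$ we have $huh^{-1}u^{-1}=u^{-2}$, and every elementary matrix is of the form $u^{-2}$.

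Let $T$ be the set of odd $\ell$ with $\SL_2(\ZZ_\ell)\subseteq G$. Put
\[
S:=\prod_{\ell\in T}\SL_2(\ZZ_\ell),\qquad Z:=\Zhat^\times\cdot\prod_{\ell\in T}\GL_2(\ZZ_\ell),\qquad \calG:=G\cdot Z.
\]
By (\ref{E:agreeable}), every agreeable group containing $G$ contains $\calG$. We have $S\subseteq[G,G]$, and $Z/S$ is central in $\GL_2(\Zhat)/S$, so $[\calG,\calG]=[G,G]$. If $\ell$ is odd and $\SL_2(\ZZ_\ell)\subseteq\calG$, then $\SL_2(\ZZ_\ell)\subseteq[\calG,\calG]\subseteq G$ and hence $\ell\in T$. So $\calG$ satisfies (\ref{E:agreeable}) and is agreeable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:image}\textup{(ii)}]
We use the moduli interpretation of $X_G$: we have $j_E\in\pi_G(X_G(\QQ))$ exactly when $G$ contains a conjugate of $G_E$; see \cite[\S2]{RSZB}, again with transposed groups.

Let $\calG_E$ be the smallest agreeable group containing $G_E$. Its level is $\calL$-smooth by Lemma~\ref{L:large primes} and (\ref{E:agreeable}), and $X_{\calG_E}$ has a rational point above $j_E$. Since $j_E\notin\calJ$, Theorem~\ref{T:main}(b) shows that a conjugate of $\calG_E$ belongs to $\scrA$. The chosen group $\calG$ contains a conjugate of $G_E$, hence a conjugate of $\calG_E$. It equals that conjugate because its index is largest.

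By the Kronecker--Weber theorem, the kernel of the cyclotomic character is $[\Gal_\QQ,\Gal_\QQ]$. Therefore $G_E\cap\SL_2(\Zhat)=[G_E,G_E]=[\calG_E,\calG_E]$. The formula for the index follows from $\det(G_E)=\Zhat^\times$.
\end{proof}

\end{document}
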